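\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{resbudget}{Budget Restriction}
\newtheorem*{resbig}{Few Big Items Restriction}
\newtheorem*{resheavy}{Heavy Items Restriction}

\newcommand{\players}{\mathcal{A}}
\newcommand{\items}{\mathcal{Q}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\E}{\mathbb{E}}

\title{Rounding the Configuration-LP for Maximum Budgeted Allocation within $31/40$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maximum Budgeted Allocation (MBA) problem, indivisible items are sold to players who pay the total price of what they receive, up to a budget. The best known approximation ratio is $3/4+c$, where $c$ is a very small unspecified constant. We give a randomized rounding of the Configuration-LP in which every player pays, in expectation, at least $31/40=0.775$ times his LP value. This gives a $(0.775-\epsilon)$-approximation for arbitrary prices and budgets, and places the integrality gap of the Configuration-LP between $0.775$ and the known upper bound $2(\sqrt2-1)\approx0.828$. The algorithm first makes the solution half-integral, which turns items into edges of a graph, and then orients this graph at random.
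\end{abstract}

\section{Introduction}
A publisher has a collection of advertising slots for sale. Each advertiser quotes a price for each slot, and also sets a cap on his total bill. A slot given to an advertiser who has reached his cap earns nothing, so selling every slot to the highest bidder can be a poor strategy. Finding the sale with the largest revenue is the Maximum Budgeted Allocation (MBA) problem.

The problem is NP-hard, and its natural relaxation, the Assignment-LP, has integrality gap $3/4$. The loss comes from players who fill half of their budget with a big item, held to the extent $1/2$, and the other half with small items. Such a player wastes his small items when he wins the big one, and has too few of them when he does not. The stronger Configuration-LP promises him enough small items in the second event. To keep this promise, a rounding has to make many small items move against one big item. This is difficult because other players make the same demand on the same items, and because an item may be big for one player and small for another.

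\paragraph{Previous work}
Garg, Kumar and Pandit \cite{GKP} obtained the ratio $2/(1+\sqrt5)$. It was raised to $1-1/e$ by Andelman and Mansour \cite{AM}, to $2/3$ by Azar et al.\ \cite{Azar}, and to $3/4$ by Srinivasan \cite{Sri} and by Chakrabarty and Goel \cite{CG}. The last paper proposed the Configuration-LP for MBA and proved that beating $15/16$ is NP-hard. Under the Unique Games Conjecture, Viswanathan \cite{Vis} recently lowered this threshold to $227/243$.

Kalaitzis et al.\ \cite{KMNPS} showed that the integrality gap of the Configuration-LP is at most $2(\sqrt2-1)$, and went beyond $3/4$ in two special cases. Kalaitzis \cite{Kal} then obtained $3/4+c$ for all instances, which to our knowledge is still the best guarantee (see \cite{Vis}). The constant $c$ is not computed in \cite{Kal}. The analysis there yields less than $10^{-4}$, because its case of big-small items gains only $9\epsilon c'\mu^2/4000$, with $\epsilon,\mu<1$ and $c'\le 1/100$.

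\paragraph{Our contributions}
We replace $c$ by $1/40$. This does not determine the integrality gap, but it removes almost a third of the interval in which the gap was known to lie.

\begin{theorem}\label{thm:main}
Any solution to the Configuration-LP can be rounded in randomized polynomial time so that the expected payment of every player is at least $31/40$ of his contribution to the LP value. Hence the integrality gap of the Configuration-LP is at least $31/40$, and MBA has a randomized $(31/40-\epsilon)$-approximation algorithm for every $\epsilon>0$.
\end{theorem}

The main new tool is the \emph{star orientation} of a graph. Every vertex names one incident edge, and asks to receive either this edge alone or all of its other edges. The star orientation serves every vertex at least as well as if its request were granted with probability $1/3$ and its edges were oriented independently otherwise. Prices play no part in this statement. We therefore need no reduction to unique prices, and no separate treatment of items that are both big and small.

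Several ingredients come from earlier work. The aim of steering small items away from players who win big items is that of \cite{KMNPS,Kal}. Our first step is the rounding of Shmoys and Tardos \cite{ST}, applied to half-items, and we use the fact that any two of its outcomes interlace, as the worst-case arrangements of \cite{Kal} do. Rounding along paths and cycles is standard; see \cite{GKPS}. Half-integral solutions for two submodular players were examined by Feige and Vondr\'ak \cite{FV}. We also use a sampling inequality of Feige, Mirrokni and Vondr\'ak \cite{FMV}, and a standard upper bound on a submodular function by its marginal values (see \cite{CCPV}).

\section{Preliminaries}
An instance consists of players $\players$, items $\items$, budgets $B_i>0$ and prices $p_{ij}\ge0$. We may assume $p_{ij}\le B_i$. For a set $C$ of items, player $i$ pays $f_i(C)=\min\{B_i,\sum_{j\in C}p_{ij}\}$, and we look for disjoint sets with maximum total payment. The Configuration-LP is
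\[
\begin{array}{rll}
\max & \sum_{i\in\players}\sum_{C\subseteq\items} f_i(C)\,y_{iC}\\[2pt]
\text{s.t.} & \sum_{C} y_{iC}\le 1 & \forall i\in\players\\[2pt]
& \sum_{i}\sum_{C\ni j} y_{iC}\le 1 & \forall j\in\items\\[2pt]
& y\ge0 .
\end{array}
\]
For every $\epsilon>0$, a solution with polynomial support and value at least $1-\epsilon$ times the optimum can be found in polynomial time \cite{CG}. Let $\Val_i(y)=\sum_C f_i(C)y_{iC}$. The \emph{marginals} of $y$ are $x_{ij}=\sum_{C\ni j}y_{iC}$. They form a \emph{fractional assignment}, meaning that $x\ge0$ and $\sum_i x_{ij}\le1$ for all $j$.

Each player $i$ lists the items by non-increasing price, with ties broken once and for all. Let $P_{ij}$ be the sum of $x_{ij'}$ over the items $j'$ up to and including $j$ in this list. We drop the index $i$ when the player is fixed. We write $p(C)=\sum_{j\in C}p_j$ and $r_+=\max\{r,0\}$.

\section{Overview and Organization}
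The algorithm splits every item into two copies and distributes the copies according to $2x$. An item whose copies go to different players becomes an edge between them, and it remains to orient the edges.

We mix two orientations. In the \emph{paired} one, a player gets one of his two most expensive edges, one of the next two, and so on. In the \emph{star} orientation, his most expensive edge tends to move against all the others. Suppose that a player with budget $1$ has one edge of price $1$ and tiny edges of total price $1$. Then the paired orientation gives him $3/4$, and the star orientation at least $5/6$. If instead he has just two edges of price $1$, the values are $1$ and at least $5/6$. Section \ref{sec:round} describes the algorithm and bounds the payment of a player in terms of his own copies alone.

Two obstacles remain. First, a player may get both copies of an item, and such an item cannot react to his most expensive edge. In Section \ref{sec:heavy} we charge the resulting loss to an inequality implied by the Configuration-LP. Second, the total price of a player's copies is random, so he may fall short of his budget in one outcome and exceed it in another. In Section \ref{sec:pairs} we reduce this to an inequality about two outcomes, and prove it. Both sections assume that the fractional assignment obeys three restrictions. Section \ref{sec:wrap} enforces them at no loss and proves Theorem \ref{thm:main}.

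\section{Half-Integral Rounding and Star Orientations}\label{sec:round}

\subsection{The Rounding Algorithm}
Given a fractional assignment $x$, we first sample an integer vector $z$ with $\E z=2x$ such that, for all $i$ and $j$:
\begin{itemize}
\item $\sum_i z_{ij}\le2$;
\item $z_{ij}$ is $2x_{ij}$ rounded up or down;
\item the sum of $z_{ij'}$ over the list of $i$, up to and including $j$, is $2P_{ij}$ rounded up or down.
\end{itemize}
These are integer bounds on the arcs of a flow network: item $j$ sends $z_{ij}$ units to a node $(i,j)$, and the nodes of $i$ form a path to the sink, in list order. So $2x$ can be decomposed into integer solutions in polynomial time, and we sample from the decomposition.

We say that $i$ holds $z_{ij}$ \emph{copies} of $j$, and call $(z_{ij})_j$ the \emph{state} of $i$. A dummy player takes the unused copies. If one player holds both copies of an item, the item is \emph{fixed} and goes to him. Every other item is an edge between its two holders, in a multigraph from which we omit isolated vertices. The first edge in the list of $i$ is his \emph{anchor}, and his other edges are his \emph{leaves}. We assign the edges by the paired orientation with probability $5/11$, and by the star orientation with probability $6/11$.

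\paragraph{The paired orientation}
Every player pairs his first edge with his second, his third with his fourth, and so on. The pairs link the edges into edge-disjoint open and closed trails. Each trail is oriented in a uniformly random direction, and each edge goes to its head.

\paragraph{The star orientation}
Call the other end of the anchor of $i$ the \emph{parent} of $i$. In the digraph of parent pointers, each component is a cycle with trees attached. We draw signs $\sigma_i\in\{-1,+1\}$ as follows, making all random choices independently.
\begin{itemize}
\item If a cycle consists of two players with the same anchor, they get opposite signs, uniformly at random.
\item On any other cycle, with probability $1/3$ all players get one common uniform sign. Otherwise they get independent uniform signs.
\item A player outside the cycles copies the sign of his parent with probability $1/3$. Otherwise he draws a fresh uniform sign.
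\end{itemize}
The anchor of $i$ goes to $i$ if $\sigma_i=+1$, and to his parent otherwise.

Distinct players $i,k$ have $\E[\sigma_i\sigma_k]\le1/3$. Indeed, if both lie on cycles, this expectation is $-1$, $0$ or $1/3$. Otherwise, let $i$ be at least as far from the cycles as $k$, and let $i'$ be his parent. Then $\E[\sigma_i\sigma_k]=\frac13\E[\sigma_{i'}\sigma_k]$. Hence $\Pr[\sigma_i\ne\sigma_k]\ge1/3$, and the recursion also computes this probability.

An edge between $i$ and $k$ that is nobody's anchor is marked, independently, with probability $1/(3\Pr[\sigma_i\ne\sigma_k])$. If it is marked and $\sigma_i\ne\sigma_k$, it is \emph{forced}, and goes to the end with sign $-1$. If it is not forced, a fair coin assigns it.

\subsection{Rounding Algorithm Analysis}

\begin{lemma}\label{lem:star}
Let $i$ have anchor $j_0$ and set of leaves $\Lambda$. Let $f$ be a submodular function on his edges, and let $U$ be a uniformly random subset of his edges. The set $S$ that he receives in the star orientation satisfies
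\[
\E f(S)\ \ge\ \frac13\cdot\frac{f(\{j_0\})+f(\Lambda)}2+\frac23\,\E f(U).
\]
\end{lemma}
\begin{proof}
Condition on $\sigma_i=\sigma$. Call a leaf \emph{obedient} if $i$ receives exactly one of this leaf and $j_0$. If $O$ is the set of obedient leaves, then $f(S)=g(O)$, where $g(O)=f(O)$ for $\sigma=-1$ and $g(O)=f(\{j_0\}\cup(\Lambda\setminus O))$ for $\sigma=+1$. In both cases $g$ is submodular. So is $\hat g(R)=\E g(R\cup J)$, where $J$ is a uniformly random subset of $\Lambda$. Since $\sigma_i$ is uniform, it suffices to prove
\begin{equation}\label{eq:star}
\E g(O)\ge\tfrac13\hat g(\Lambda)+\tfrac23\hat g(\emptyset).
\end{equation}

Let $\Lambda_1$ consist of the leaves that are anchors of their other end, and let $\Lambda_2=\Lambda\setminus\Lambda_1$. A leaf in $\Lambda_1$ with other end $k$ is obedient exactly when $\sigma_k=\sigma$. At most one such $k$ lies on a cycle, so these events are independent, each with probability $2/3$. Let $A=O\cap\Lambda_1$. A leaf in $\Lambda_2$ is forced with conditional probability exactly $1/3$, because the law of the signs is invariant under negating all of them.

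The remaining signs can be generated from $A$ and independent randomness, in such a way that every event $\{\sigma_k=\sigma\}$ is increasing in $A$. The copying rule in the trees clearly preserves this property. The cycles matter only when a leaf in $\Lambda_1$ joins $i$ to his predecessor on a cycle. If that leaf is not in $A$, the other signs on the cycle are independent and uniform. If it is in $A$, they all equal $\sigma$ with probability $1/2$, and are independent and uniform otherwise. This too is increasing in $A$.

Thus $O=A\cup R(A)\cup J_2$. Here the set $R(A)\subseteq\Lambda_2$ of forced leaves is decreasing in $A$ once the other randomness is fixed, and $J_2$ is an independent uniform subset of $\Lambda_2$. Let $A'$ be an independent copy of $A$. We claim that
\[
\E g(A\cup R(A)\cup J_2)\ge \E g(A\cup R(A')\cup J_2).
\]
To see this, replace $A$ by $A'$ in the argument of $R$ one leaf $j$ at a time. With everything else fixed, let $g_{bb'}$ be the value of $g$ when $j$ has indicator $b$ in $A$ and indicator $b'$ in the argument of $R$. Submodularity gives $g_{11}-g_{01}\ge g_{10}-g_{00}$. The replacement lowers the expectation by $\frac29(g_{11}-g_{01}-g_{10}+g_{00})\ge0$, which proves the claim.

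Finally, $A$ is distributed as the union of a uniform subset of $\Lambda_1$ and an independent set containing each leaf of $\Lambda_1$ independently with probability $1/3$. Hence $\E g(O)\ge\E\hat g(R^*)$ for a random set $R^*$ that contains each leaf with probability $1/3$. We finish as in \cite{FMV}. Number the leaves $1,2,\dots$; then submodularity gives
\[
\hat g(R^*)-\hat g(\emptyset)\ge\sum_{j\in R^*}\big(\hat g(\{1,\dots,j\})-\hat g(\{1,\dots,j-1\})\big).
\]
Taking expectations yields \eqref{eq:star}.
\end{proof}

Fix a player and his state $z$, and let $F$ be the total price of his fixed items. We define three random loads, each equal to $F$ plus the price of a random set of his edges:
\begin{itemize}
\item $Y_1$ uses the odd-numbered or the even-numbered edges, with probability $1/2$ each;
\item $Y_2$ uses the anchor or all the leaves, with probability $1/2$ each;
\item $Y_3$ uses a uniformly random set of edges.
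\end{itemize}
If he has no edges, all three equal $F$.

\begin{lemma}\label{lem:h}
Take any budget $B\ge0$ and any nonnegative prices $p$ that are non-increasing along the player's list. Conditioned on the first step of the algorithm, the set $C$ of items he receives satisfies
\[
\E\min\{B,p(C)\}\ \ge\ h(z):=\tfrac5{11}\E\min\{B,Y_1\}+\tfrac2{11}\E\min\{B,Y_2\}+\tfrac4{11}\E\min\{B,Y_3\}.
\]
\end{lemma}
\begin{proof}
In the paired orientation he gets one edge of each pair, and each edge with probability $1/2$. So $p(C)$ lies between the two values of $Y_1$ and has the same mean. By concavity, $\E\min\{B,p(C)\}\ge\E\min\{B,Y_1\}$ in this case. For the star orientation, apply Lemma \ref{lem:star} to $f(S)=\min\{B,F+p(S)\}$.
\end{proof}

\section{Dealing with Heavy Items}\label{sec:heavy}
In this section and the next we consider one player, with budget $1$, prices in $[0,1]$ and a target value $V\ge0$. Let $\alpha=\sum_jp_jx_j$. We assume the following.

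\begin{resbudget}
$V\le\alpha\le1$.
\end{resbudget}
\begin{resbig}
$\sum_{j:\,p_j>1/2}x_j\le1$.
\end{resbig}
\begin{resheavy}
There is a set $T$ of items, called heavy, with
\[
\{j: x_j>\tfrac12,\ P_j>1\}\subseteq T\subseteq\{j:x_j\ge\tfrac12,\ P_j\ge1\}.
\]
Moreover, if $\tau=p(T)$ is at most $1$, then $V\le\tau+\sum_{j\notin T}\min\{p_j,1-\tau\}\,x_j$.
\end{resheavy}

Every state holds at least one copy of each heavy item. If the first item that a state holds is heavy, then it is fixed, since the prefix ending there has at least two copies. Conversely, a fixed item $j$ that is not the first one held has $x_j>1/2$ and $P_j>1$, so it is heavy.

For a state $z$, let $c_1\ge c_2\ge\cdots$ be the prices of its copies in list order, followed by zeros. A fixed item appears twice. Put
\begin{gather*}
W=\textstyle\sum_kc_k,\qquad \delta=W-2,\qquad q=c_1,\qquad w=1-q,\\
D=c_2-c_3+c_4-\cdots,\qquad u=(c_1-\tfrac12)_+,\qquad v=(c_2-\tfrac12)_+ .
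\end{gather*}
The Few Big Items Restriction gives $c_3\le1/2$, and so $v\le D$.

The loads $Y_1,Y_2,Y_3$ are symmetric about $W/2$. For any such load $Y$ let
\[
M(Y)=2\,\E|Y-1|=\E\max\{|\delta|,|2Y-W|\}.
\]
Then $\E\min\{1,Y\}=1+\delta/4-M(Y)/4$. Therefore
\begin{equation}\label{eq:hK}
h(z)=1+\frac\delta4-\frac K{22},\qquad\text{where } K=2.5M(Y_1)+M(Y_2)+2M(Y_3).
\end{equation}
At $\delta=0$, the ratio $31/40$ corresponds to $K=4.95$. This bound can fail: an anchor of price $1$ and fixed items of total price $1/2$ give $K=5.5$. To pay for such states, define
\[
\Gamma(z)=\sum_{j\in T}p_j(2-z_j)-\sum_{j\notin T}(p_j+\tau-1)_+\,z_j
\]
if $\tau\le1$, and $\Gamma(z)=0$ if $\tau>1$. Let $\ell=3/2$ if $\tau\le1/2$, and $\ell=3/(4\tau)$ otherwise. The \emph{excess} of a state is
\[
e=K+\ell\,\Gamma-4.95 .
\]

\begin{lemma}\label{lem:gamma}
We have $\E\Gamma\ge2(V-\alpha)$. Every state has $\Gamma\le\min\{\tau,w\}$, and hence
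\begin{equation}\label{eq:bonus}
\ell\,\Gamma\le1.5\min\{w,\tfrac12\}=0.75-1.5u .
\end{equation}
If $\tau\le1$, then also $\Gamma\le2-t-c_1-c_2$, where $t=\min\{\tau,1-\tau\}$.
\end{lemma}
\begin{proof}
The case $\tau>1$ is immediate, so let $\tau\le1$. The first claim restates the inequality in the Heavy Items Restriction. The first sum in $\Gamma$ is at most $\tau$, so $\Gamma\le\tau$. If the first item held is heavy, it is fixed and $\Gamma\le\tau-q\le w$. Otherwise $\Gamma\le\tau-(q+\tau-1)=w$.

If neither of the first two copies is heavy, then $\Gamma\le\tau-(c_1+\tau-1)-(c_2+\tau-1)=2-\tau-c_1-c_2$. Otherwise $c_2\le\tau$, and $\Gamma\le w\le1+\tau-c_1-c_2$.
\end{proof}

Let $s$ be the total price of the leaves. Call a state \emph{lopsided} if its first copy belongs to the anchor and $F+s<1<F+q$. Call it \emph{regular} otherwise. The next lemma says that fixed items do no harm in regular states, and that $\Gamma$ repays most of the harm in lopsided ones. Let $Y_4=\sum_kc_k\xi_k$, with independent uniform $\xi_k\in\{0,1\}$, and put $I=2M(Y_4)$.

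\begin{lemma}\label{lem:lop}
A regular state satisfies
\begin{equation}\label{eq:reg}
K\le2.5\max\{|\delta|,q-D\}+\max\{|\delta|,\delta+2w\}+I .
\end{equation}
A lopsided state has $q-D\ge|\delta|$ and can occur only if $\tau<1$. For such a state, $X=F+q-1$ satisfies $0<X\le\min\{\tau,1-\tau+\delta\}$, and
\begin{equation}\label{eq:lop}
e\le-0.45-\delta-4.5w-2.5D+(2-\ell)X .
\end{equation}
Here $(2-\ell)X\le0.301+\delta_+$. If $\delta\le1/2$, then even $(2-\ell)X\le0.301+0.9\,\delta_+$.
\end{lemma}
\begin{proof}
The two copies of a fixed item are adjacent and cancel in an alternating sum. So $|2Y_1-W|=q-D$. By Jensen's inequality, $M(Y_3)\le M(Y_4)$.

Let $r$ be the price of the anchor, or $0$ if there is none, so that $|2Y_2-W|=|r-s|$. Since $F+r\ge q$, we have $s-r\le W-2q=\delta+2w$. If the first item held is fixed, then also $r-s\le W-2F\le\delta+2w$. Otherwise $r=q$, and
\[
q-s=\delta+2(1-F-s)=-\delta+2(F+q-1).
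\]
This is at most $|\delta|$ unless the state is lopsided. We have proved \eqref{eq:reg}.

In a lopsided state, a load exceeds $1$ exactly when it includes the anchor. So $M(Y_k)$ is the difference between the conditional means of $Y_k$ with and without the anchor. This gives $M(Y_1)=q-D\ge|\delta|$, $M(Y_2)=q-s=2X-\delta$ and $M(Y_3)=q$. The anchor is not heavy and all fixed items are heavy, so
\[
X\le F\le\tau\le F+s=1+\delta-X<1 .
\]
In particular $\delta<X<1$. Also $\Gamma\le(\tau-F)-(q+\tau-1)=-X$, and \eqref{eq:lop} follows.

If $\tau\le1/2$, then $(2-\ell)X\le1/4$. Otherwise, by the AM--GM inequality,
\begin{equation}\label{eq:amgm}
(2-\ell)X\le\Big(2-\frac3{4\tau}\Big)(1+\delta_+-\tau)\le2.75+2\delta_+-\sqrt{6(1+\delta_+)} .
\end{equation}
The right-hand side is convex in $\delta_+$. At $0$, $1/2$ and $1$ it is at most $0.301$, $0.75$ and $1.3$, respectively.
\end{proof}

\section{Dealing with Fluctuating Loads}\label{sec:pairs}
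We keep the three restrictions. The goal of this section is the following guarantee.

\begin{lemma}\label{lem:main}
$\E h(z)\ge\frac{31}{40}V$.
\end{lemma}

A single state may have positive excess. We will show that the excess is nonpositive on average whenever two states are mixed so that $\delta$ has mean zero. We first estimate $I$, then bound the excess of one state, and then compare two states.

\subsection{Independent Loads}
For a sequence $c$, let $\omega(c)=\E(\sum_kc_k\xi_k-1)_+$. Let $G(\gamma)=\max\{\gamma,\,2\gamma-\frac12,\,3\gamma-\frac32\}$.

\begin{lemma}\label{lem:table}
Let $c$ have entries in $[0,1]$, at most two of them larger than $1/2$, and sum $1+\gamma$ with $0\le\gamma\le2$. Then
\[
8\omega(c)\le G(\gamma)+\sum_k(c_k-\tfrac12)_+\qquad\text{and}\qquad 8\omega(c)\le\max\{2\gamma,3\gamma-1\}.
\]
\end{lemma}
\begin{proof}
Let the entries larger than $1/2$ range over $[\frac12,1]$ and the others over $[0,\frac12]$, and confine the sum to an interval between consecutive multiples of $1/2$. On this polytope $\omega$ is convex and both bounds are affine. Its vertices have entries in $\{0,\frac12,1\}$, and there $8\omega$ takes the following values.
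\[
\begin{array}{l|ccccc}
\gamma&0&1/2&1&3/2&2\\\hline
\text{no entry equal to }1&0&1/2&3/2&23/8&9/2\\
\text{one entry equal to }1&0&1&2&13/4&19/4\\
\text{two entries equal to }1&&&2&7/2&5
\end{array}
\]
Each of them satisfies both bounds.
\end{proof}

A state has $I=8\omega(c)-2\delta$. For $|\delta|\le1$ we obtain
\begin{align}
I&\le2+\delta_+,\label{eq:Ia}\\
I&\le1.5+u+v+\delta_+&&\text{if }\delta\ge-\tfrac12,\label{eq:Ib}\\
I&\le2\lambda+qW/(2\lambda)&&\text{if }\lambda>0\text{ and }\lambda\ge|\delta|.\label{eq:Ic}
\end{align}
The first two are Lemma \ref{lem:table} with $\gamma=1+\delta$. For the third, put $Z=2Y_4-W$, and use $\max\{\lambda,|Z|\}\le\lambda+Z^2/(4\lambda)$ and $\E Z^2=\sum_kc_k^2\le qW$.

\subsection{The Excess of One State}
Call a state \emph{straddling} if $q-D\ge|\delta|$, that is, if the budget lies between the two values of $Y_1$. Call it \emph{one-sided} otherwise. By Lemma \ref{lem:lop}, one-sided states are regular.

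\begin{lemma}\label{lem:env}
Consider a state with $\delta=-a$, where $0\le a<1$.
\begin{itemize}
\item[(L1)] If it is one-sided, then $e\le\max\{3.5a-2.2,\ 1.5a-1.2\}$.
\item[(L2)] If it is straddling and regular, then $e\le a-0.45$.
\item[(L3)] If it is straddling, then $e\le-a-0.45$ or $e\le a-0.149-1.5(w+D)$.
\end{itemize}
Consider a state with $0<\delta\le1$.
\begin{itemize}
\item[(H1)] If it is one-sided, then $e\le4.5\delta+2w+\ell\,\Gamma-2.95$.
\item[(H2)] If it is lopsided, then $e\le-0.149-1.5D$. If also $\delta\le1/2$, then $e\le-0.149-0.1\delta$.
\item[(H3)] If it is straddling and regular, then $e\le2\delta-0.45-1.5D$.
\item[(H4)] If it is straddling and regular, then $e\le\delta-0.45+4\omega(c_2,c_3,\dots)-2.5D$.
\end{itemize}
\end{lemma}
\begin{proof}
For (L1), we claim that the last two terms of \eqref{eq:reg} sum to at most $\max\{2+a,3-a\}$. If $w\le a$, their sum is at most $a+2$ by \eqref{eq:Ia}. Otherwise it is $2-a-2q+I$, and \eqref{eq:Ic} with $\lambda=\max\{a,\frac12\}$ gives $I\le2\lambda+2q$. The claim follows, and (L1) follows from it and $\ell\,\Gamma\le0.75$.

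Next, take a straddling regular state with $\delta\ge-1/2$. By \eqref{eq:bonus}, \eqref{eq:reg} and \eqref{eq:Ib}, and then by $v\le D$ and $u\ge q-\frac12$,
\begin{align*}
e&\le2.5q-0.5u+v-2.5D+\max\{|\delta|,\delta+2w\}+\delta_+-2.7\\
&\le\max\{|\delta|-2w,\ \delta\}+\delta_+-0.45-1.5D .
\end{align*}
This gives (H3), and it gives (L2) and (L3) for regular states with $a\le1/2$. A straddling regular state with $a>1/2$ has $w<1/2<a$. Then \eqref{eq:bonus}, \eqref{eq:reg} and \eqref{eq:Ia} give $e\le a-0.45-w-2.5D$, which again implies (L2) and (L3).

For lopsided states, (L3) and (H2) follow from Lemma \ref{lem:lop}. Item (H1) follows from \eqref{eq:reg} and \eqref{eq:Ia}.

For (H4), let $L=\sum_{k\ge2}c_k\xi_k$. Its coefficients sum to $1+\delta+w$. The quantity $\E(w-L)_+$ is convex and non-increasing in these coefficients. So it is at most its value at $(1,w,0,\dots)$, which is $w/4$. Conditioning on $\xi_1$ gives
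\begin{align*}
I&=4\omega(c_2,c_3,\dots)+4\big(\E L-w+\E(w-L)_+\big)-2\delta\\
&\le4\omega(c_2,c_3,\dots)+2-w .
\end{align*}
Substitute this into \eqref{eq:reg} and use $\ell\,\Gamma\le1.5w$.
\end{proof}

\subsection{The Excess of Two States}

\begin{lemma}\label{lem:pair}
Let $z$ and $z'$ be possible states of the player, with $\delta=-a<0$ and $\delta'=a'>0$, where primes refer to $z'$. Then $S:=a'e+ae'\le0$.
\end{lemma}
\begin{proof}
Let $\Delta=a+a'=W'-W$. For $\theta\in[0,1)$, let $N(\theta)$ be the number of copies in $z$ with price above $\theta$. The items with price above $\theta$ form a prefix of the list, so $|N'(\theta)-N(\theta)|\le1$. It follows that
\begin{equation}\label{eq:inter}
c'_{k+1}\le c_k\ \text{ for all }k,\qquad \Delta\le q'\le1,\qquad \Delta\le w+D+D' .
\end{equation}
For the last inequality, note that $\Delta=\int_0^1(N'-N)$. Where $N'=N+1$, either $N=0$, or $N$ is positive and even, or $N'$ is positive and even. These three sets have measure $w$, $D$ and $D'$.

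In most cases below we fix $z$, bound $S$ by an affine function of $a'\in[0,1-a]$, and check the two endpoints. Every quadratic marked $(*)$ has negative leading coefficient and negative discriminant, so it is negative everywhere.

\medskip\noindent\emph{Case 1: both states are straddling.}
Use (L3), together with (H2) or (H3). Suppose first that $e\le-a-0.45$. If $z'$ is lopsided, both excesses are negative. If it is regular, $S\le aa'-0.45\Delta<0$.

Suppose now that $e\le a-0.149-1.5(w+D)$, and let $m=\min\{a,a'\}$. By \eqref{eq:inter}, $a'(w+D)+aD'\ge m\Delta\ge aa'$. If $z'$ is lopsided, this gives $S\le aa'-1.5m\Delta<0$. If it is regular,
\[
S\le3aa'-1.5m\Delta-0.149a'-0.45a=1.5m|a-a'|-0.149a'-0.45a .
\]
For $a'\le a$, this is at most $0.375a^2-0.45a<0$. For $a'\ge a$, it equals $1.5a(a'-a)-0.149a'-0.45a$. This affine function is negative at $a'=0$, and at $a'=1-a$ it is
\[
-0.149+1.199a-3a^2.\tag{$*$}
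\]

\medskip\noindent\emph{Case 2: $z'$ is one-sided, and $z$ is regular or has $w\ge0.07$.}
By (L1), (L2) and Lemma \ref{lem:lop}, we have $e\le\max\{a-0.45,\ 3.5a-2.2\}$. By (H1), \eqref{eq:bonus} and $w'\le1-\Delta$,
\[
e'\le2.5a'-2a-0.95+1.5\min\{\tfrac12,1-\Delta\}.
\]
The resulting bound on $S$ is piecewise affine in $a'$, with a break only at $\Delta=1/2$. It is negative at $a'=0$. At $\Delta=1/2$, which requires $a\le1/2$, it is
\[
-0.225+2a-5.5a^2.\tag{$*$}
\]
At $\Delta=1$ it is the larger of
\[
-0.45+3a-5.5a^2\qquad\text{and}\qquad-2.2+7.25a-8a^2.\tag{$*$}
\]

\medskip\noindent\emph{Case 3: $z'$ is one-sided, and $z$ is lopsided with $w<0.07$.}
By \eqref{eq:inter}, $c'_1+c'_2\ge W'-(W-q)=\Delta+q$. Hence $2w'\le1-\Delta+w$, and Lemma \ref{lem:gamma} gives $\Gamma'\le1-\Delta+w-t$. So by \eqref{eq:lop} and (H1),
\[
e\le a-0.45-4.5w+(2-\ell)X,\qquad e'\le4.5a'-2.95+2.5(1-\Delta+w)-\ell t .
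\]
The resulting bound on $S$ is negative at $a'=0$, since $2.5\cdot1.07<2.95$. At $a'=1-a$ it is
\begin{equation}\label{eq:case3}
(-0.45+3a-5.5a^2)+\big[(1-a)(2-\ell)X-a\ell t\big]+w(7a-4.5).
\end{equation}
We claim that the bracket is at most $(0.301-1.2a)_+$. If $\tau\le1/2$, then $X\le t\le1/2$, and the bracket is at most $X(0.5-2a)\le(0.25-a)_+$. If $\tau>1/2$, then $0<X\le t-a$, so $1-a>\tau$. Also $(2-\ell)t\le0.301$, by the second inequality of \eqref{eq:amgm}. The bracket is then at most
\[
(2-\ell)t-2at-(2-\ell)a(1-a)\le0.301-a\big(2t+(2-\ell)\tau\big)=0.301-1.25a .
\]
This proves the claim.

If $a>9/14$, the three terms of \eqref{eq:case3} are at most $-0.79$, $0$ and $0.175$. Otherwise the last term is nonpositive, and \eqref{eq:case3} is at most the larger of
\[
-0.45+3a-5.5a^2\qquad\text{and}\qquad-0.149+1.8a-5.5a^2.\tag{$*$}
\]

\medskip\noindent\emph{Case 4: $z$ is one-sided and $z'$ is lopsided.}
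If $a\le1/2$, both excesses are negative by (L1) and (H2). Otherwise $a'\le1/2$, and the same items give $S\le a'(3.4a-2.2)-0.149a$. This is negative at $a'=0$, and at $a'=1-a$ it is
\[
-2.2+5.451a-3.4a^2.\tag{$*$}
\]

\medskip\noindent\emph{Case 5: $z$ is one-sided, and $z'$ is straddling and regular.}
If $a\le4/9$, then (L1) and (H3) give $S\le3.5aa'-1.2a'-0.45a$. This is negative at $a'=0$. At $a'=1-a$ it is $-1.2+4.25a-3.5a^2$, which increases on $[0,4/9]$ and equals $-1/405$ at $a=4/9$.

So assume that $\gamma=1-a<5/9$. Then $0<a'\le\gamma$, $W=1+\gamma$ and $G(\gamma)\le11/18$. Write $\omega=\omega(c)$. From \eqref{eq:bonus}, \eqref{eq:reg} and $I=8\omega+2a$,
\begin{equation}\label{eq:low}
e\le1.3-5.5\gamma+2(\gamma-q)_++8\omega-1.5u .
\end{equation}
By \eqref{eq:inter}, the sequence $(c'_2,c'_3,\dots)$ is entrywise at most $c$, and its sum lies in $[1,1+\gamma]$. So $4\omega(c'_2,c'_3,\dots)$ is at most $4\omega$. By Lemma \ref{lem:table}, it is also at most $(G(\gamma)+v')/2$. Since $v'\le D'$, (H4) gives
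\begin{equation}\label{eq:high}
e'\le a'-0.45+\min\{4\omega,\ G(\gamma)/2\}.
\end{equation}

Suppose that $q\le\gamma$. The bound on $S$ from \eqref{eq:low} and \eqref{eq:high} is negative at $a'=0$, as $G(\gamma)/2<0.45$. By \eqref{eq:Ic} with $\lambda=a$, we have $8\omega\le q(1+\gamma)/(2(1-\gamma))$. Thus at $a'=\gamma$ the bound is at most
\[
-0.45+2.75\gamma-4.5\gamma^2-2\gamma q+4(1+\gamma)\omega\ \le\ -0.45+2.75\gamma-4.5\gamma^2+\frac{q(1-3\gamma)^2}{4(1-\gamma)} .
\]
Since $q/(4(1-\gamma))\le3/8$, this is at most
\[
-0.075+0.5\gamma-1.125\gamma^2.\tag{$*$}
\]

Suppose finally that $q>\gamma$. By \eqref{eq:low}, Lemma \ref{lem:table} and $v\le u$, we have $e\le1.3-5.5\gamma+G(\gamma)+v/2$. The nonnegative numbers $c_k-c'_{k+1}$ sum to $\gamma-a'-w'$, and the one with $k=2$ is at least $v$, because $c'_3\le1/2$. So $a'v/2\le a'(\gamma-a')/2\le\gamma^2/8$, and
\[
S\le a'\big(1.3-5.5\gamma+G(\gamma)\big)+(1-\gamma)\big(a'-0.45+G(\gamma)/2\big)+\gamma^2/8 .
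\]
At $a'=0$ this is at most $\frac49(\frac{11}{36}-0.45)+\frac{25}{648}<0$. At $a'=\gamma$ it is $\frac{1+\gamma}2(\gamma-\frac12)_+$ plus
\[
-0.45+3.25\gamma-5.875\gamma^2.\tag{$*$}
\]
For $\gamma\le1/2$ the extra term vanishes. For $1/2<\gamma<5/9$ it is below $0.05$, while the quadratic is below $-0.29$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Every state with $\delta=-a\le0$ has $e\le3.025a$. For $a<1$ this follows from (L1) and (L3). For $1\le a\le2$ we have $|2Y_k-W|\le W\le a$, so $K=5.5a$. Also $\ell\,\Gamma\le1.5\tau\le1.5(2-a)$. Thus $e\le4a-1.95\le3.025a$.

Let $m_+=\E\delta_+$ and $m_-=\E(-\delta)_+$, so that $m_--m_+=2(1-\alpha)\ge0$. Let $e_+$ and $e_-$ be the contributions to $\E e$ of the states with $\delta>0$ and with $\delta<0$. Summing Lemma \ref{lem:pair} over pairs of states, weighted by the product of their probabilities, gives $m_+e_-+m_-e_+\le0$. If $m_->0$, we conclude that
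\[
\E e\le e_-+e_+\le\Big(1-\frac{m_+}{m_-}\Big)e_-\le3.025(m_--m_+)=6.05(1-\alpha).
\]
If $m_-=0$, then $\delta=0$ in every state, and $\E e\le6.05(1-\alpha)$ holds as well. By \eqref{eq:hK}, Lemma \ref{lem:gamma} and $V\le\alpha$,
\[
\E h=\frac{1+\alpha}2-\frac{4.95+\E e-\ell\,\E\Gamma}{22}\ \ge\ \frac{31}{40}\,\alpha-\frac\ell{11}(\alpha-V)\ \ge\ \frac{31}{40}\,V.\qedhere
\]
\end{proof}

\section{Putting everything together}\label{sec:wrap}
Given a solution $y$ to the Configuration-LP with marginals $x$, the complete algorithm is as follows.
\begin{enumerate}
\item (Section \ref{sec:peel}) For each player with too many big items, set aside a part of his budget and prices.
\item (Section \ref{sec:trim}) For each player, lower $x$ until the remaining part of his budget is not exceeded.
\item (Section \ref{sec:round}) Round the resulting fractional assignment.
\end{enumerate}
The first two steps treat each player separately. Fix one, and scale his budget to $1$.

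\subsection{Dealing with too many big items}\label{sec:peel}
If the Few Big Items Restriction holds, put $\kappa=1/2$. Otherwise let $\kappa>1/2$ be the price of the first item $j^*$ with $P_{j^*}>1$. Put $\beta=2\kappa-1$. Let $\hat p_j$ be the length of $[0,p_j]\cap[1-\kappa,\kappa]$, and let $\tilde p_j=p_j-\hat p_j$. Both new price vectors are non-increasing along the player's list. For every set $C$,
\begin{equation}\label{eq:peel}
\min\{\beta,\hat p(C)\}+\min\{1-\beta,\tilde p(C)\}\ \le\ \min\{1,p(C)\}\ \le\ \beta+\min\{1-\beta,\tilde p(C)\}.
\end{equation}
The left inequality is clear. For the right one, if two items of $C$ have $\hat p_j>0$, then $\tilde p(C)\ge2(1-\kappa)=1-\beta$. Otherwise $\hat p(C)\le\beta$.

If $\beta=1$, we put $V=0$ and skip the next step. Otherwise we define the \emph{reduced player}, with budget $1$ and prices $\bar p_j=\tilde p_j/(1-\beta)\in[0,1]$. We have $\bar p_j>1/2$ exactly when $p_j>\kappa$, so he satisfies the Few Big Items Restriction. His target is $V=\sum_Cy_{C}\min\{1,\bar p(C)\}$. In both cases, \eqref{eq:peel} and $\sum_Cy_C\le1$ give
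\begin{equation}\label{eq:val}
\Val_i(y)\le\beta+(1-\beta)V .
\end{equation}

\subsection{Dealing with overfull budgets}\label{sec:trim}
Let $\alpha=\sum_j\bar p_jx_j$, so that $V\le\min\{1,\alpha\}$. Let $T=\{j:x_j>\frac12,\ P_j>1\}$ and $\tau=\bar p(T)$. If $\tau\le1$, every set $C$ satisfies
\[
\min\{1,\bar p(C)\}\le\tau+\sum_{j\in C\setminus T}\min\{\bar p_j,1-\tau\}.
\]
Summing with weights $y_C$ proves the Heavy Items Restriction. So if $\alpha\le1$, all three restrictions hold.

If $\alpha>1$, we lower $x$ in two phases, and stop as soon as $\alpha=1$.
\begin{itemize}
\item Go through $T$ in list order, and lower each $x_j$ until $x_j=1/2$ or $P_j=1$. If we stop in this phase, the Heavy Items Restriction still holds with the same $T$, because its inequality involves only the $x_j$ with $j\notin T$.
\item Remove mass from the end of the list. By now no item has both $x_j>1/2$ and $P_j>1$. So the restriction holds with $T=\emptyset$, for which its inequality reads $V\le\alpha$.
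\end{itemize}
At the end $V\le\alpha=1$, and lowering $x$ preserves the Few Big Items Restriction.

Neither phase changes $\min\{P_j,1\}$ for any $j$. For the second phase, this is because $\alpha>1$ implies that the total mass exceeds $1$. In particular, if $\beta>0$, we still have $P_{j^*}\ge1$.

\subsection{Proof of Theorem \ref{thm:main}}
The modified $x$ is a fractional assignment, and all steps take polynomial time. Let $C$ be the set that our player receives. We apply Lemma \ref{lem:h} to each term on the left of \eqref{eq:peel}.

Suppose that $\beta>0$. Since $P_{j^*}\ge1$, the first two copies of every state have $\hat p$-price $\beta$. Either one of them belongs to a fixed item, or they are the first two edges. In both cases, under the prices $\hat p$, the loads $Y_1$ and $Y_2$ are always at least $\beta$, and $Y_3\ge\beta$ with probability at least $3/4$. Hence $\E\min\{\beta,\hat p(C)\}\ge\frac{10}{11}\beta$, which is also true for $\beta=0$.

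Suppose that $\beta<1$. Lemmas \ref{lem:h} and \ref{lem:main}, applied to the reduced player, give $\E\min\{1-\beta,\tilde p(C)\}\ge\frac{31}{40}(1-\beta)V$, which is also true for $\beta=1$.

Adding the two bounds and using \eqref{eq:peel} and \eqref{eq:val}, we obtain
\[
\E f_i(C)\ \ge\ \frac{10}{11}\,\beta+\frac{31}{40}(1-\beta)V\ \ge\ \frac{31}{40}\,\Val_i(y).
\]
Summing over the players, for an optimal $y$, bounds the integrality gap. Starting from a $(1-\epsilon)$-optimal $y$ gives the approximation algorithm. \qed

\end{document}
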